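\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Glim}{\Gamma\text{-}\lim}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Short Proof of the Continuum Limit of the\\ Ginzburg-Landau Functional on Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thorpe and Theil proved that the Ginzburg-Landau functional on a random point cloud, with an anisotropic interaction potential, $\Gamma$-converges to a weighted anisotropic perimeter, and that sequences of bounded energy are relatively compact.
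We give a short proof of this theorem.
The graph energy is written exactly as a weighted integral of difference quotients, and the weights are shown to converge pointwise.
The lower bound then follows from Fatou's lemma, and the upper bound from dominated convergence, for all sets of finite perimeter at once.
The proof needs no optimal matching estimate, no limit theorem for nonlocal functionals, and no smooth or polyhedral approximation of sets.
It applies to every Riemann integrable interaction potential that is bounded away from zero near the origin, provided $n\eps_n^d/\log n\to\infty$.
\end{abstract}

\section{Introduction}

\subsection{The Finite Data Model}

Many methods for labelling data join similar points to form a weighted graph and then look for a labelling of small energy on that graph.
The Ginzburg-Landau energy is a common choice~\cite{BF}.
It allows intermediate labels, which is convenient in computations, but pushes them towards the two classes $0$ and $1$.
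Anisotropic weights let some features of the data count for more than others.

Let $\Psi_n=\{\xi_i\}_{i=1}^n$ be independent samples from a density $\rho$ on $X\subset\R^d$.
Fix a length scale $\eps_n$, an interaction potential $\eta:\R^d\to[0,\infty)$, and a double well potential $V$ such as $V(t)=t^2(1-t)^2$.
The energy of a labelling $\mu:\Psi_n\to\R$ is
\begin{equation}\label{eq:En}
\E_n(\mu)=\frac{1}{\eps_n n}\sum_{i=1}^n V(\mu(\xi_i))
+\frac{1}{\eps_n^{d+1}n^2}\sum_{i,j=1}^n\eta\Big(\frac{\xi_i-\xi_j}{\eps_n}\Big)\,|\mu(\xi_i)-\mu(\xi_j)|.
\end{equation}
The second term is called the graph total variation.
Two questions decide whether the model is stable as the sample grows:
\begin{enumerate}
\item[(P1)] Do labellings of bounded energy have convergent subsequences?
\item[(P2)] Which variational problem governs their limits?
\end{enumerate}

Van Gennip and Bertozzi~\cite{vGB} studied these questions on regular grids.
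Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS} answered them for the graph total variation on random point clouds with radial $\eta$, and introduced the $TL^1$ topology for the purpose.
Thorpe and Theil~\cite{TT} answered them for~\eqref{eq:En}, with $\eta=\varphi\circ\pi$ the composition of a profile $\varphi$ and a feature map $\pi$.
Only the composition plays a role below.
Later work treats $p$-th powers of the differences~\cite{CT} and vector valued labels~\cite{AKT}.

\subsection{The Limiting Model}

For $\mu\in L^1(X)$ put
\begin{equation}\label{eq:Einf}
\E_\infty(\mu)=\begin{cases}\displaystyle\int_{X\cap\partial^*\{\mu=1\}}\sigma(\nu(x))\,\rho^2(x)\dd\mathcal H^{d-1}(x)&\text{if }\mu\in BV(X;\{0,1\}),\\[2mm]
\infty&\text{otherwise,}\end{cases}
\end{equation}
where $\partial^*$ denotes the reduced boundary, $\nu$ is its outer unit normal, and
\[ \sigma(\nu)=\int_{\R^d}\eta(z)\,|z\cdot\nu|\dd z. \]
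The main theorem of~\cite{TT} says that the answer to (P1) is yes and that the answer to (P2) is $\E_\infty$.
Our purpose is to prove it by a shorter route.

The proof in~\cite{TT}, like those in~\cite{GTS,CT}, has three layers.
An optimal matching theorem~\cite{GTSmatch} transports $\rho$ to the sample with small displacement.
The graph energy is then compared with nonlocal continuum energies at perturbed length scales.
Finally those energies are analysed, using the compactness theorem of Alberti and Bellettini~\cite{AB} and successive approximations by Lipschitz densities, polyhedral sets and smooth functions.
It is known how to avoid the first layer.
M\"uller and Penrose~\cite{MP} did so for graph cuts by counting points in small boxes.
Caroccia, Chambolle and Slep\v{c}ev~\cite{CCS} simplified that idea by transporting a density close to $\rho$, in place of $\rho$ itself, to the sample; see also~\cite{CGT}.
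These papers on cuts and on the Mumford-Shah functional still pass through the theory of nonlocal continuum energies.

We borrow the device of~\cite{MP,CCS}, in its crudest form, and remove the other two layers.
The graph total variation of $\mu_n$ is \emph{equal} to
\[ \iint w_n(x,z)\,\frac{|v_n(x+\eps_nz)-v_n(x)|}{\eps_n}\dd x\dd z, \]
where $v_n$ is a piecewise constant extension of $\mu_n$ and the weight $w_n$ does not depend on $\mu_n$.
The weights are bounded, and $w_n(x,z)\to\eta(z)\rho^2(x)$ when $x\notin\partial X$ and $\eta$ is continuous at $z$.
We observe that the hypotheses of~\cite{TT} force $\eta$ to be continuous almost everywhere.
One can therefore pass to the limit directly under the integral sign.

Section~\ref{sec:main} states the theorem and compares its hypotheses with those of~\cite{TT}.
Section~\ref{sec:prelim} recalls some facts about $BV$ functions and constructs $v_n$ and $w_n$.
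Compactness is proved in Section~\ref{sec:compact} and $\Gamma$-convergence in Section~\ref{sec:gamma}.
The appendix contains the observation about $\eta$.

\section{Assumptions and Main Result}\label{sec:main}

\begin{mydef}\label{def:adm}
We call $(\rho,\eps_n,V,\eta)$ admissible if it has the following properties.
\begin{enumerate}
\item The set $X\subset\R^d$, $d\ge1$, is open and bounded and has Lipschitz boundary.
\item The probability density $\rho$ vanishes outside $X$. On $X$ it is continuous and satisfies $0<\rho_-\le\rho\le\rho_+<\infty$.
\item $\eps_n\to0$ and $n\eps_n^d/\log n\to\infty$.
\item $\eta:\R^d\to[0,\infty)$ is bounded, compactly supported and continuous at almost every point.
\item There are $\eta_0,b>0$ such that $\eta\ge\eta_0$ on $B(0,2b)$.
\item $V:\R\to[0,\infty)$ is continuous and its zero set is $\{0,1\}$.
\item There are $r,\tau>0$ such that $V(t)\ge\tau|t|$ whenever $|t|\ge r$.
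\end{enumerate}
\end{mydef}

The assumptions in~\cite[Definition 2.1]{TT} differ from these in three respects.
First, $X$ is connected there.
Second, $\eps_n$ is required to tend to zero more slowly than
\[ \Big(\frac{\log\log n}{n}\Big)^{1/2}\ \text{ if }d=1,\qquad \frac{(\log n)^{3/2}}{n^{1/2}}\ \text{ if }d=2,\qquad \Big(\frac{\log n}{n}\Big)^{1/d}\ \text{ if }d\ge3, \]
and in each case this implies condition~3.
Third, conditions~4 and~5 are replaced by the hypotheses of the next proposition, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:kernel}
Let $\eta:\R^d\to[0,\infty)$ have compact support and $\eta(0)>0$.
Suppose that for each $\delta>0$ there are $c_\delta,\alpha_\delta>0$, both tending to $1$ as $\delta\to0$, such that
\begin{equation}\label{eq:TTkernel}
\eta(y)\ge c_\delta\,\eta(\alpha_\delta x)\qquad\text{whenever }|x-y|<\delta.
\end{equation}
Then $\eta$ satisfies conditions 4 and 5.
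\end{proposition}

Every case covered by~\cite[Theorem 2.3]{TT} is therefore covered by the following statement.
The notions of convergence are recalled in Definition~\ref{def:conv}.

\begin{theorem}\label{thm:main}
Let $(\rho,\eps_n,V,\eta)$ be admissible and let $\xi_1,\xi_2,\dots$ be independent with density $\rho$.
Almost every sample has both of the following properties.
\begin{enumerate}
\item Compactness: every sequence $\mu_n:\Psi_n\to\R$ with $\sup_n\E_n(\mu_n)<\infty$ is relatively compact in $TL^1$, and all its cluster points belong to $BV(X;\{0,1\})$.
\item $\Gamma$-limit: $\displaystyle\Glim_{n\to\infty}\E_n=\E_\infty$ in $TL^1$.
\end{enumerate}
\end{theorem}

In~\cite{TT} the cluster points are placed in a weighted space $BV(X;\rho,\eta)$.
That space equals $BV(X)$, because $\rho^2(x)\sigma(\nu)$ lies between two positive multiples of $|\nu|$ for $x\in X$.

\subsection{Comments on the Result and its Proof}

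\paragraph*{Scope.}
A non-increasing radial potential is continuous outside countably many spheres, so the isotropic result~\cite[Corollary 2.4]{TT} is a special case of Theorem~\ref{thm:main}.
For $d\le2$ condition~3 is weaker than the scaling in~\cite{TT}.
For $d=2$ the same gain was obtained for related functionals in~\cite{MP,CCS}.
The rate calculations in~\cite[Section 6]{TT} are separate from the theorem and are not discussed here.

\paragraph*{The boundary.}
We make no estimate near $\partial X$, and we do not adapt the counting boxes to it.
The lower bound is local.
In the compactness proof the potential $V$ prevents mass from concentrating at $\partial X$.
In the upper bound the limiting set is extended so that its perimeter measure does not charge $\partial X$.

\paragraph*{Sources of the argument.}
Lemmas~\ref{lem:count} and~\ref{lem:TL} are versions of the ideas in~\cite{MP} and~\cite[Lemmas 3.1 and 3.2]{CCS}.
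Mollifying at scale $\eps_n$ to obtain compactness comes from~\cite{AB}.
Treating each direction $z$ separately and applying Fatou's lemma is done in~\cite{Gob,TT}.
The translation estimate of Lemma~\ref{lem:trans} is classical, and estimates of this kind underlie the upper bounds in~\cite{BBM,Ponce}.
That an $L^1$ error of size $o(\eps_n)$ costs no energy in the limit is used in~\cite{TT} for polyhedral sets.
What we add is Proposition~\ref{prop:kernel}, the direct passage to the limit in the weights, and the resulting one-step construction of recovery sequences.
The results quoted without proof are Bernstein's inequality and textbook facts about $BV$ functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Notions of Convergence}

We write $P=\rho\dd x$ and $P_n=\frac1n\sum_{i=1}^n\delta_{\xi_i}$, and we take $n\ge2$.
Integrals without a domain are over $\R^d$.
Constants $C$ never depend on $n$, but they may depend on the sample and on the functions being considered.
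Difference quotients are denoted by
\[ \partial_n^zv(x)=\frac{v(x+\eps_nz)-v(x)}{\eps_n}. \]
We use the definitions of~\cite{GTS,TT}.

\begin{mydef}\label{def:conv}
Borel maps $S_n:X\to\Psi_n$ are stagnating if $S_{n\#}P=P_n$ and $\int_X|S_n-\Id|\dd P\to0$.
Functions $\mu_n:\Psi_n\to\R$ converge to $\mu\in L^1(X)$ in $TL^1$ if $\int_X|\mu_n\circ S_n-\mu|\dd P\to0$ for every stagnating sequence.
We write $\Glim_n\E_n=\E_\infty$ if, for each $\mu\in L^1(X)$,
\begin{enumerate}
\item[(i)] $\liminf_n\E_n(\mu_n)\ge\E_\infty(\mu)$ for every sequence $\mu_n\to\mu$ in $TL^1$, and
\item[(ii)] $\limsup_n\E_n(\mu_n)\le\E_\infty(\mu)$ for some sequence $\mu_n\to\mu$ in $TL^1$.
\end{enumerate}
\end{mydef}

\subsection{Total Variation}

For a $BV$ function $u$ and $z\in\R^d$, let $D_zu$ be the measure $z\cdot Du$.
We need three standard facts.

\emph{Compactness}~\cite[Theorem 3.23]{AFP}.
If $g_n$ is bounded in $W^{1,1}(U)$ for each open $U\Subset X$, then a subsequence converges in $L^1_{\mathrm{loc}}(X)$.
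By lower semicontinuity its limit $\mu$ satisfies $|D\mu|(U)\le\limsup_n\|\nabla g_n\|_{L^1(U)}$.

\emph{Representation}~\cite[Theorem 3.59]{AFP}.
If $\mu\in BV(X;\{0,1\})$, then $D\mu$ is the restriction of $-\nu\,\mathcal H^{d-1}$ to $X\cap\partial^*\{\mu=1\}$.
By Tonelli's theorem,
\begin{equation}\label{eq:rep}
\E_\infty(\mu)=\int\eta(z)\int_X\rho^2\dd|D_z\mu|\dd z.
\end{equation}
Since $\rho$ is continuous and positive on $X$, the dual description of the variation of a measure gives
\begin{equation}\label{eq:dual}
\int_X\rho^2\dd|D_z\mu|=\sup\Big\{\int_X\mu\;z\cdot\nabla\phi\dd x\ :\ \phi\in C_c^1(X),\ |\phi|\le\rho^2\Big\}.
\end{equation}

\emph{Extension}~\cite[Definition 3.20 and Proposition 3.21]{AFP}.
Each $\mu\in BV(X)$ has an extension $u\in BV(\R^d)$ with $|Du|(\partial X)=0$.
If $\mu$ takes values in $\{0,1\}$, then $u$ can be chosen to do so too.
Indeed, by the coarea formula $|Du|=\int_\R|D\mathbb I_{\{u>t\}}|\dd t$ \cite[Theorem 3.40]{AFP}, we may replace $u$ by $\mathbb I_{\{u>t\}}$ for almost any $t\in(0,1)$.

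\begin{lemma}\label{lem:trans}
For $u\in BV(\R^d)$, $a\in\R^d$ and every bounded Borel function $f\ge0$,
\[ \int f(x)\,|u(x+a)-u(x)|\dd x\le\int_0^1\!\!\int f(y-sa)\dd|D_au|(y)\dd s. \]
\end{lemma}

\begin{proof}
For $\phi\in C_c^1(\R^d)$ we have $\phi(y-a)-\phi(y)=-\int_0^1a\cdot\nabla\phi(y-sa)\dd s$, and so
\[ \int\phi(x)\big(u(x+a)-u(x)\big)\dd x=\int_0^1\!\!\int\phi(y-sa)\dd D_au(y)\dd s. \]
Each side integrates $\phi$ against a finite signed measure, so the identity extends to all bounded Borel $\phi$.
Take $\phi=f\operatorname{sign}(u(\cdot+a)-u)$.
\end{proof}

\subsection{Transportation from a Histogram}

Let $h_n$ be the geometric mean of $\eps_n$ and $(\log n/n)^{1/d}$.
By condition~3,
\[ h_n/\eps_n\to0\qquad\text{and}\qquad nh_n^d/\log n\to\infty. \]
Tile $\R^d$ by a grid of half-open cubes $Q$ of side $h_n$.
The histogram of the sample is the function $\rho_n$ that equals $P_n(Q)/h_n^d$ on $Q$.

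\begin{lemma}\label{lem:count}
With probability one,
\begin{equation}\label{eq:count}
\max_Q\frac{|P_n(Q)-P(Q)|}{h_n^d}\to0.
\end{equation}
\end{lemma}

\begin{proof}
For a binomial variable $N$ with mean $m$, Bernstein's inequality~\cite[Section 2.8]{BLM} gives $\mathbb P(|N-m|>s)\le2\exp(-s^2/(2m+s))$.
Apply it with $N=nP_n(Q)$, $m\le\rho_+nh_n^d$ and $s=tnh_n^d$.
Only $O(h_n^{-d})=O(n)$ cubes meet $X$, so the maximum exceeds $t>0$ with probability at most
$Cn\exp(-t^2nh_n^d/(2\rho_++t))$.
This is summable in $n$, and the Borel-Cantelli lemma applies.
\end{proof}

From now on we fix a sample satisfying~\eqref{eq:count}; no further probability is used.
Since $P(Q)/h_n^d$ is the mean of $\rho$ over $Q$, the functions $\rho_n$ are uniformly bounded, vanish outside a fixed ball, and satisfy
\begin{equation}\label{eq:rho}
\rho_n(x_n)\to\rho(x)\qquad\text{whenever }x_n\to x\notin\partial X.
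\end{equation}
In particular, on each $U\Subset X$ we have $\rho_n\ge\rho_-/2$ for large $n$.

If a cube contains $k\ge1$ data points, cut it into $k$ equal slabs and let $T_n$ send one slab to each of these points.
On empty cubes let $T_n=\Id$.
Every slab has $\rho_n$-mass $1/n$, so
\begin{equation}\label{eq:T}
T_{n\#}(\rho_n\dd x)=P_n\qquad\text{and}\qquad|T_n-\Id|\le\sqrt d\,h_n.
\end{equation}
The \emph{lift} of $\mu_n:\Psi_n\to\R$ is the function $v_n:\R^d\to\R$ that equals $\mu_n\circ T_n$ on occupied cubes and $0$ on empty ones.

\begin{lemma}\label{lem:TL}
Let $u\in L^1(\R^d)$, and let $v_n$ be the lift of $\mu_n$.
Along any subsequence, $\mu_n\to u|_X$ in $TL^1$ if and only if $\int|v_n-u|\,\rho_n\dd x\to0$.
In that case $v_n\to u$ in $L^1_{\mathrm{loc}}(X)$, so $TL^1$ limits are unique.
\end{lemma}

\begin{proof}
Stagnating sequences exist.
Indeed, $P$ has no atoms, so it can be pushed to $P_n$ by a map that keeps the mass $\min\{P(Q),P_n(Q)\}$ inside each cube $Q$, and the remaining mass tends to $0$ by~\eqref{eq:count}.

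Let $S_n$ be any stagnating sequence, and let $(R_n,\theta_n)$ be either $(S_n,\rho)$ or $(T_n,\rho_n)$.
In both cases $R_n$ pushes $\theta_n\dd x$ to $P_n$.
Hence, for a compactly supported Lipschitz function $g$,
\begin{align*}
\Big|\int|\mu_n\circ R_n-u|\,\theta_n\dd x-\int|\mu_n-g|\dd P_n\Big|
&\le\int|u-g\circ R_n|\,\theta_n\dd x\\
&\le C\|u-g\|_{L^1}+\mathrm{Lip}(g)\int|R_n-\Id|\,\theta_n\dd x,
\end{align*}
with $C$ independent of $g$.
The last integral tends to $0$, and $\int|\mu_n-g|\dd P_n$ is the same in both cases.
As $\|u-g\|_{L^1}$ can be made arbitrarily small, the difference between $\int_X|\mu_n\circ S_n-u|\dd P$ and $\int|v_n-u|\rho_n\dd x$ tends to $0$.
The last assertion follows from the local lower bound on $\rho_n$.
\end{proof}

The next lemma contains everything we need to know about the graph.
Define
\[ w_n(x,z)=\eta\Big(\frac{T_n(x+\eps_nz)-T_n(x)}{\eps_n}\Big)\,\rho_n(x+\eps_nz)\,\rho_n(x). \]
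This function takes finitely many values, each on a Borel set.

\begin{lemma}\label{lem:weights}
If $v_n$ is the lift of $\mu_n$, then
\begin{equation}\label{eq:identity}
\E_n(\mu_n)=\frac1{\eps_n}\int V(v_n)\,\rho_n\dd x+\iint w_n(x,z)\,|\partial_n^zv_n(x)|\dd x\dd z.
\end{equation}
The weights have the following properties.
\begin{enumerate}
\item[(a)] There are $C,R$ such that $0\le w_n(x,z)\le C\,\mathbb I_{\{|z|\le R\}}$ for all $n,x,z$.
\item[(b)] If $\eta$ is continuous at $z$ and $x_n\to x\notin\partial X$, then $w_n(x_n,z)\to\eta(z)\rho^2(x)$.
In particular $w_n(\cdot,z)\to\eta(z)\rho^2$ uniformly on compact subsets of $X$.
\item[(c)] If $U\Subset X$, then $w_n\ge\eta_0\rho_-^2/4$ on $U\times B(0,b)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:T}, the two sums in~\eqref{eq:En} are integrals against $\rho_n(x)\dd x$ and $\rho_n(x)\rho_n(y)\dd x\dd y$.
Substituting $y=x+\eps_nz$ gives~\eqref{eq:identity}.
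The argument of $\eta$ in $w_n(x,z)$ differs from $z$ by at most $2\sqrt d\,h_n/\eps_n$, which tends to $0$.
Now (a), (b) and (c) follow from conditions 4 and 5 and the properties of $\rho_n$ listed above.
\end{proof}

\section{Compactness}\label{sec:compact}

The first part of Theorem~\ref{thm:main} follows from the next proposition, which applies equally to any subsequence, and from the uniqueness of $TL^1$ limits.

\begin{proposition}\label{prop:compact}
If $\E_n(\mu_n)\le M<\infty$ for all $n$, then a subsequence of $\mu_n$ converges in $TL^1$ to some $\mu\in BV(X;\{0,1\})$.
\end{proposition}

\begin{proof}
Let $v_n$ be the lift of $\mu_n$.
By~\eqref{eq:identity} and condition~7,
\begin{equation}\label{eq:V}
\int V(v_n)\,\rho_n\dd x\le M\eps_n\qquad\text{and}\qquad|v_n|\le r+V(v_n)/\tau.
\end{equation}
Fix $\psi\in C_c^\infty(B(0,b))$ with $\int\psi=1$, and put $g_n(x)=\int\psi(z)\,v_n(x+\eps_nz)\dd z$.
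Since $\int\nabla\psi=0$,
\[ g_n-v_n=\eps_n\int\psi(z)\,\partial_n^zv_n\dd z\qquad\text{and}\qquad\nabla g_n=-\int\nabla\psi(z)\,\partial_n^zv_n\dd z. \]
Let $U\Subset X$ be open.
For large $n$, \eqref{eq:identity} and Lemma~\ref{lem:weights}(c) therefore give
\[ \eps_n^{-1}\|g_n-v_n\|_{L^1(U)}+\|\nabla g_n\|_{L^1(U)}\le C\int_{B(0,b)}\int_U|\partial_n^zv_n|\dd x\dd z\le\frac{4CM}{\eta_0\rho_-^2}, \]
where $C$ depends only on $\psi$.
Also $v_n$ is bounded in $L^1(U)$, by~\eqref{eq:V}.
So along a subsequence $g_n$ and $v_n$ converge in $L^1_{\mathrm{loc}}(X)$ to a function $\mu$, and $|D\mu|(X)<\infty$ because the bound does not depend on $U$.
We may assume that $v_n\to\mu$ almost everywhere in $X$.
Fatou's lemma and~\eqref{eq:V} give $\int_XV(\mu)\rho\dd x=0$, so $\mu\in BV(X;\{0,1\})$.

Extend $\mu$ by zero.
Since $|v_n-\mu|\le r+1+V(v_n)/\tau$,
\[ \int|v_n-\mu|\,\rho_n\dd x\le\int\min\{|v_n-\mu|,\,r+1\}\,\rho_n\dd x+\frac{M\eps_n}{\tau}. \]
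The integrand on the right is uniformly bounded and vanishes outside a fixed ball.
It tends to $0$ almost everywhere, because $\rho_n\to0$ outside $\overline X$ and $\partial X$ is a null set.
Dominated convergence and Lemma~\ref{lem:TL} show that $\mu_n\to\mu$ in $TL^1$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-Convergence}\label{sec:gamma}

The two lemmas of this section prove the second part of Theorem~\ref{thm:main}.

\begin{lemma}[Lower bound]\label{lem:liminf}
If $\mu_n\to\mu$ in $TL^1$, then $\liminf_n\E_n(\mu_n)\ge\E_\infty(\mu)$.
\end{lemma}

\begin{proof}
We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit.
Then $\mu\in BV(X;\{0,1\})$ by Proposition~\ref{prop:compact}, and the lifts $v_n$ converge to $\mu$ in $L^1_{\mathrm{loc}}(X)$ by Lemma~\ref{lem:TL}.

Fix a continuity point $z$ of $\eta$, and $\phi\in C_c^1(X)$ with $|\phi|\le\rho^2$.
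By Lemma~\ref{lem:weights}(b) there are numbers $a_n\ge0$ with $a_n\to\eta(z)$ and $w_n(\cdot,z)\ge a_n|\phi|$.
Hence
\begin{align*}
\int w_n(x,z)\,|\partial_n^zv_n(x)|\dd x&\ge-a_n\int\phi\,\partial_n^zv_n\dd x\\
&=a_n\int v_n(x)\,\frac{\phi(x)-\phi(x-\eps_nz)}{\eps_n}\dd x\ \longrightarrow\ \eta(z)\int_X\mu\;z\cdot\nabla\phi\dd x.
\end{align*}
Taking the supremum over $\phi$ and using~\eqref{eq:dual}, we find that for almost every $z$
\[ \liminf_{n\to\infty}\int w_n(x,z)\,|\partial_n^zv_n(x)|\dd x\ge\eta(z)\int_X\rho^2\dd|D_z\mu|. \]
Integrate in $z$ and apply Fatou's lemma.
By~\eqref{eq:identity} and~\eqref{eq:rep} this is the claim.
\end{proof}

\begin{lemma}[Recovery sequence]\label{lem:limsup}
For each $\mu\in L^1(X)$ there is a sequence $\mu_n\to\mu$ in $TL^1$ with $\limsup_n\E_n(\mu_n)\le\E_\infty(\mu)$.
\end{lemma}

\begin{proof}
For $u\in L^1(\R^d)$ let $A_nu$ be the function whose value on each cube is the mean of $u$ over that cube.
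Then
\begin{equation}\label{eq:avg}
\|A_nu-u\|_{L^1}\le h_n^{-d}\int_{(-h_n,h_n)^d}\|u(\cdot+a)-u\|_{L^1}\dd a\ \longrightarrow\ 0.
\end{equation}
A function that is constant on cubes agrees, wherever $\rho_n>0$, with the lift of its restriction to $\Psi_n$.
So if $u$ is the extension of $\mu$ by zero, then $(A_nu)|_{\Psi_n}\to\mu$ in $TL^1$ by Lemma~\ref{lem:TL}.
This settles the case $\E_\infty(\mu)=\infty$.

Now let $\mu\in BV(X;\{0,1\})$, and extend it to $u\in BV(\R^d;\{0,1\})$ with $|Du|(\partial X)=0$.
Give each cube the majority value of $u$ on it, that is, put
\[ u_n=\mathbb I_{\{A_nu>1/2\}}\qquad\text{and}\qquad\mu_n=u_n|_{\Psi_n}. \]
Since $u$ takes values in $\{0,1\}$, we have $|u_n-u|\le2|A_nu-u|$.
By~\eqref{eq:avg} and Lemma~\ref{lem:trans} with $f=1$, it follows that $\|u_n-u\|_{L^1}\le Ch_n$.
In particular $\mu_n\to\mu$ in $TL^1$.

The potential term in~\eqref{eq:identity} vanishes for $\mu_n$.
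Using Lemma~\ref{lem:weights}(a), and then Lemma~\ref{lem:trans} with $a=\eps_nz$ and $f=w_n(\cdot,z)$, we get
\begin{align*}
\E_n(\mu_n)=\iint w_n\,|\partial_n^zu_n|\dd x\dd z
&\le\iint w_n\,|\partial_n^zu|\dd x\dd z+C\,\frac{h_n}{\eps_n}\\
&\le\int_{|z|\le R}\int_0^1\!\!\int w_n(y-s\eps_nz,z)\dd|D_zu|(y)\dd s\dd z+C\,\frac{h_n}{\eps_n}.
\end{align*}
The last integral is taken against a finite measure that does not depend on $n$, and its integrand is uniformly bounded.
By Lemma~\ref{lem:weights}(b), the integrand tends to $\eta(z)\rho^2(y)$ unless $y\in\partial X$ or $\eta$ is discontinuous at $z$.
Both exceptional sets are null for this measure.
Since $\rho=0$ outside $X$ and $h_n/\eps_n\to0$, dominated convergence and~\eqref{eq:rep} give
\[ \limsup_{n\to\infty}\E_n(\mu_n)\le\int\eta(z)\int_X\rho^2\dd|D_z\mu|\dd z=\E_\infty(\mu). \qedhere \]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:kernel}}\label{app}

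\begin{proof}
Let $\eta_*\le\eta\le\eta^*$ be the lower and upper semicontinuous envelopes of $\eta$.
They are Borel functions with compact support, and $\eta$ is continuous exactly where they agree.
Letting $x$ and $y$ range independently over $B(z,\delta/2)$ in~\eqref{eq:TTkernel} gives
\[ \eta_*(z)\ge c_\delta\,\eta^*(\alpha_\delta z)\qquad\text{for all }z\in\R^d. \]
Thus $\eta^*$ is finite everywhere, and being upper semicontinuous with compact support it is bounded.
Taking $z=0$ gives $\eta_*(0)\ge c_\delta\eta(0)>0$, which implies condition~5.
Integrating in $z$ gives $\int\eta_*\ge c_\delta\alpha_\delta^{-d}\int\eta^*$.
Letting $\delta\to0$ we obtain $\int\eta_*\ge\int\eta^*$.
So $\eta_*=\eta^*$ almost everywhere, and condition~4 holds.
\end{proof}

\end{document}
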